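# Uniformly dense matroids by deletion and averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Devriendt and Mulas says that a matroid is uniformly dense if and only if its base polytope contains a constant vector, if and only if some random basis contains all elements with equal probability. Their proof quotes Edmonds' description of the base polytope, which contains the whole difficulty. We give a two-paragraph induction that replaces it, and that also proves Edmonds' description. Its only operations are deleting an element and taking a weighted average of two points.

## 1. The theorem and its known proofs

A matroid $M$ on a finite set $E$ is a nonempty family of subsets, called *bases*, with the exchange property: if $B,B'$ are bases and $a\in B\setminus B'$, then $B-a+b$ is a basis for some $b\in B'\setminus B$. The rank of $A\subseteq E$ is $r(A)=\max_B|B\cap A|$, and every basis has size $r(E)$.

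The *density* of $A$ is $\rho(A)=|A|/r(A)$. By convention $\rho(\emptyset)=1$, and $\rho(A)=\infty$ for nonempty $A$ of rank zero. Put $\rho=\rho(E)$, and read $\infty^{-1}$ as $0$. The *base polytope* $P(M)$ is the convex hull of the indicator vectors $\mathbf 1_B$ of the bases. We write $x(A)=\sum_{e\in A}x_e$ and compare vectors coordinatewise.

**Theorem 1** ([DM, Theorem 1.1]). *For every matroid $M$ the following are equivalent.*

1. *$P(M)$ contains the point $(\rho^{-1},\dots,\rho^{-1})$.*
2. *$\rho(A)\le\rho(E)$ for all $A\subseteq E$.*
3. *There is a nonzero measure $\mu$ on the bases such that $\mu(\{B:e\in B\})$ is the same for all $e\in E$.*

Such a matroid is called *uniformly dense*. The requirement $\mu\neq0$ is implicit in [DM].

### Previous proofs

The substance is the passage from the inequalities (2) to a convex combination of bases. For this, [DM] quotes Edmonds' theorem [E70, E71]:

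$$P(M)=\{y\in\mathbb R^E_{\ge 0}:\ y(E)=r(E),\ \ y(A)\le r(A)\text{ for all }A\subseteq E\}.\tag{E}$$

I know of four ways to supply this step.

* **Duality and the greedy algorithm** ([E71]; [S, Chapter 40]). One optimizes an arbitrary linear function over the bases and applies linear programming duality or hyperplane separation.
* **Tight sets** (see [G], and [W] in the language of cooperative games). One passes to a vertex or boundary point of the right side of (E). Then one uncrosses the tight inequalities, or splits the problem into a restriction and a contraction.
* **The point of minimum norm** ([Fu], [TP]). One minimizes $\sum x_e^2$ over $P(M)$ and studies the level sets of the minimizer by exchanges and perturbation.
* **Matroid partition.** One applies Edmonds' partition theorem [E65] to a parallel extension of $M$. An integral form of (2)$\Leftrightarrow$(3) is already in [CGHL, Theorem 6].

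The shortest version I know is the first, in the form Derks [D] gave for cooperative games. Section 3 reproduces it for comparison.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It establishes Theorem 1 and (E) for all matroids. It uses no separation, duality, compactness, optimization, submodularity or contraction. It needs only the exchange property, the equal size of bases, and the solution of linear equations in one unknown.

Section 4 is not needed for Theorem 1. It derives the strict version of the theorem and the two applications highlighted in [DM].

## 2. The proof

We first recall the *deletion* $M\setminus a$, a matroid on $E-a$. If $a$ lies in every basis of $M$, its bases are the sets $B-a$. Otherwise its bases are the bases of $M$ that avoid $a$. In both cases the exchange property is inherited, and every basis of $M\setminus a$ is contained in a basis of $M$.

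Deletion does not change the rank of a set $A\subseteq E-a$. This is clear in the first case. In the second, exchanging $a$ out of a basis loses no element of $A$.

**Proposition 2.** *If $y\in\mathbb R^E$ satisfies $y(A)\le r(A)$ for all $A\subseteq E$, then $x\ge y$ for some $x\in P(M)$.*

**Proof.** Let $E=\{1,\dots,n\}$ and use induction on $n$, the case $n=0$ being trivial. For each $a\in E$, apply the induction hypothesis to $M\setminus a$, and extend each basis in the resulting convex combination to a basis of $M$. This gives points $x^1,\dots,x^n\in P(M)$ with

$$x^a_e\ge y_e\qquad\text{whenever }e\ne a.\tag{$*$}$$

Now take $b=1,\dots,n-1$ in turn. If $x^b_b\ge y_b$, then $x^b\ge y$ and we are done. Otherwise $x^b_b<y_b\le x^a_b$ for each $a>b$, so we can slide $x^a$ along the segment towards $x^b$ until its $b$th coordinate equals $y_b$. Sliding keeps $x^a$ in $P(M)$ and preserves $(*)$. It does not change the first $b-1$ coordinates, in which both points already agree with $y$. At the end, $x^n$ agrees with $y$ in the first $n-1$ coordinates. Since $x^n(E)=r(E)\ge y(E)$, we have $x^n\ge y$. ∎

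If also $y(E)=r(E)$, then $x\ge y$ and $x(E)=y(E)$, so $y=x\in P(M)$. This is the nontrivial inclusion in (E).

**Proof of Theorem 1.** All three conditions hold if $E=\emptyset$, so assume $E\neq\emptyset$. Let $y$ be the constant vector with entries $\rho^{-1}=r(E)/|E|$. Then $y(E)=r(E)$, and (2) says exactly that $y(A)\le r(A)$ for all $A$.

(2)$\Rightarrow$(1). Proposition 2 gives $x\in P(M)$ with $x\ge y$. The coordinate sums agree, so $x=y$.

(1)$\Rightarrow$(3). Write $y=\sum_B\mu(B)\mathbf 1_B$ as a convex combination. Then $\mu(\{B:e\in B\})=y_e=\rho^{-1}$ for all $e$.

(3)$\Rightarrow$(2). Normalize $\mu$ to have total mass $1$, and let $p$ be the common value in (3). Then

$$p|A|=\sum_B\mu(B)\,|B\cap A|\le r(A),$$

with equality for $A=E$. Hence $p=\rho^{-1}$ and $y(A)\le r(A)$. ∎

**Example.** Let the bases be the two-element subsets of $\{1,2,3\}$, so that $y=(\frac23,\frac23,\frac23)$. The three deletions give
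$$x^1=(0,1,1),\qquad x^2=(1,0,1),\qquad x^3=(1,1,0).$$
Sliding towards $x^1$ gives $x^2=(\frac23,\frac13,1)$ and $x^3=(\frac23,1,\frac13)$. Sliding $x^3$ towards $x^2$ then gives $y$.

## 3. Comparison and credit

**The shortest earlier proof.** Suppose $y$ lies in the right side of (E) but not in $P(M)$.

1. By the separation theorem, there is a vector $w$ with $\langle w,y\rangle>w(B)$ for every basis $B$.
2. Order $E$ so that $w_1\ge\dots\ge w_n$, and put $A_i=\{1,\dots,i\}$. The greedy algorithm produces one basis $B$ with $|B\cap A_i|=r(A_i)$ for all $i$.
3. Summation by parts gives the contradiction
$$w(B)-\langle w,y\rangle=\sum_{i<n}(w_i-w_{i+1})\bigl(r(A_i)-y(A_i)\bigr)\ge0.$$

This is brief because it calls on two other results. The greedy property in step 2 needs its own induction. The existence of the convex combination is left to the separation theorem, which is usually proved by a nearest-point argument or by Fourier–Motzkin elimination.

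The proof of Proposition 2 replaces all three steps together with those two results. It introduces no dual vector and no chain of sets. It uses a single inequality, $y(E)\le r(E)$, at each inductive step, and it builds the convex combination directly.

It also works verbatim over any ordered field. Over $\mathbb Q$, clearing denominators gives a nonempty list of bases covering all elements equally often, as in [CGHL]. It does not give a polynomial-time algorithm, or the bound on the length of this list that matroid partition provides.

**Related ideas.** Omitting one constraint at a time is the pattern of Radon's proof of Helly's theorem. The conclusion of our second paragraph is a special case of Klee's intersection theorem ([K]; see [BM, Proposition 3]). Indeed, the $n$ closed convex sets $\{x\in P(M):x_e\ge y_e\}$ cover $P(M)$, and by $(*)$ any $n-1$ of them meet. Klee's argument also moves points along segments onto a hyperplane, which it obtains by separation. Here the coordinate hyperplanes $x_b=y_b$ suffice.

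In matrix terms, sliding is Gaussian elimination on a matrix with nonnegative off-diagonal entries, as in state reduction for Markov chains [GTH]. The new observation is that single-element deletions supply exactly such a matrix.

## 4. The other principal results of [DM]

Throughout this section $E\ne\emptyset$ and $y=(\rho^{-1},\dots,\rho^{-1})$.

### 4.1 Toughness

The regular case of the next theorem is proved in [DM] by averaging degrees over a random spanning tree supplied by Theorem 1. One density inequality is enough, and it handles the general case at the same time.

Write $c(G)$ for the number of components of a graph $G$, and $\Delta$ for its maximum degree.

**Theorem 3** ([DM, §3.3]). *Let $G=(V,E)$ be a simple graph whose cycle matroid is uniformly dense. Then $G$ is $(\rho/\Delta)$-tough. If $G$ is connected and regular, then it is $1$-tough.*

**Proof.** Let $\emptyset\ne U\subseteq V$, and let $A$ be the edge set of $G-U$. Then $|A|\ge|E|-\Delta|U|$, so

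$$|V|-|U|-c(G-U)=r(A)\ge\frac{|A|}{\rho}\ge |V|-c(G)-\frac{\Delta}{\rho}|U|.$$

Therefore
$$c(G-U)\le c(G)+\Bigl(\frac\Delta\rho-1\Bigr)|U|.$$

So removing $U$ increases the number of components by at most $(\Delta/\rho)|U|$, which is $(\rho/\Delta)$-toughness as defined in [DM, §3.3]. For connected $G$ we also get the usual form, $c(G-U)\le(\Delta/\rho)|U|$.

If $G$ is connected and regular, then $\Delta/\rho=2(|V|-1)/|V|<2$. Hence $c(G-U)<1+|U|$, that is, $c(G-U)\le|U|$. ∎

### 4.2 Strict uniform density

The remaining two deductions use standard arguments and are included for completeness.

A *separator* is a union of connected components of $M$. Equivalently, it is a set $A$ that meets every basis in exactly $r(A)$ elements [O, §4.2]. The complement of a separator is a separator.

**Theorem 4** ([DM, §2.2]). *The following are equivalent.*

1. *$y$ lies in the relative interior of $P(M)$.*
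2. *$\rho(A)\le\rho$ for all $A$, with strict inequality unless $A$ is a separator.*
3. *There is a measure as in Theorem 1(3) that is positive on every basis.*

Such a matroid is called *strictly uniformly dense*.

**Proof.** As in Theorem 1, a normalized measure has equal marginals exactly when $\sum_B\mu(B)\mathbf 1_B=y$. The relative interior of a polytope consists of the convex combinations of its vertices with all coefficients positive. This gives (1)$\Leftrightarrow$(3).

Assume (3). Then $y(A)=\sum_B\mu(B)|B\cap A|\le r(A)$, and equality forces $|B\cap A|=r(A)$ for every basis $B$. This gives (2).

Assume (2). Let $u$ be the average of all the vectors $\mathbf 1_B$, and put $z=y+\varepsilon(y-u)$. If $A$ is a separator, the inequalities for $A$ and $E\setminus A$ add up to $y(E)=r(E)$. Thus $y(A)=r(A)=u(A)$, and so $z(A)=r(A)$. For all other $A$ we have $z(A)<r(A)$ once $\varepsilon>0$ is small. Proposition 2 gives $z\in P(M)$, and $y=(z+\varepsilon u)/(1+\varepsilon)$ gives (3). ∎

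### 4.3 Projection matrices

Let $M$ be real representable of rank $k$. A *projection representation* of $M$ is an orthogonal projection matrix $T$ of rank $k$ whose nonsingular $k\times k$ principal submatrices are indexed exactly by the bases.

These are the matrices $T=X^{\mathsf T}(XX^{\mathsf T})^{-1}X$, where $X$ is a $k\times|E|$ matrix representing $M$, because
$$\det T_{BB}=\frac{\det(X_B)^2}{\det(XX^{\mathsf T})}=:\mu_X(B).$$
By the Cauchy–Binet formula, $\mu_X$ is a probability measure. It is positive on every basis.

**Theorem 5** ([DM, §4.2]). *A real representable matroid is strictly uniformly dense if and only if it has a projection representation with constant diagonal $\rho^{-1}$.*

**Proof.** We use the scaling argument of Barthe [Ba]; see also Forster [Fo]. The case $k=0$ is trivial. Otherwise fix a representation $X$, put $D_t=\operatorname{diag}(\exp t_e)$ for $t\in\mathbb R^E$, and define

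$$Z(t)=\sum_B\det(X_B)^2\exp\langle t,\mathbf 1_B-y\rangle=\exp(-\langle t,y\rangle)\det(XD_tX^{\mathsf T}).$$

The second equality is Cauchy–Binet. Differentiating both expressions gives

$$\nabla\log Z(0)=\sum_B\mu_X(B)\mathbf 1_B-y=\operatorname{diag}T-y.\tag{$**$}$$

So if $\operatorname{diag}T=y$, then $\mu_X$ satisfies Theorem 4(3).

Conversely, let $y=\sum_B\mu(B)\mathbf 1_B$ be a convex combination with all $\mu(B)>0$. The value $Z(t)$ depends only on the orthogonal projection of $t$ onto the span $L$ of the vectors $\mathbf 1_B-y$. For $0\ne t\in L$, the numbers $\langle t,\mathbf 1_B-y\rangle$ are not all zero and have $\mu$-average zero, so their maximum is positive. By compactness of the unit sphere, this maximum is at least $\delta\|t\|$ for a fixed $\delta>0$.

Hence $Z$ attains its minimum at some point $s$. Replacing $X$ by $XD_s^{1/2}$, which also represents $M$, moves the minimum to $0$. Now $(**)$ gives $\operatorname{diag}T=y$. ∎

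## References

[Ba] F. Barthe, On a reverse form of the Brascamp–Lieb inequality, *Invent. Math.* 134 (1998), 335–361.

[BM] H. Ben-El-Mechaiekh, Intersection theorems for closed convex sets and applications, *Missouri J. Math. Sci.* 27 (2015), 47–63; arXiv:1501.05813.

[CGHL] P. A. Catlin, J. W. Grossman, A. M. Hobbs and H.-J. Lai, Fractional arboricity, strength, and principal partitions in graphs and matroids, *Discrete Appl. Math.* 40 (1992), 285–302.

[D] J. J. M. Derks, A short proof of the inclusion of the core in the Weber set, *Internat. J. Game Theory* 21 (1992), 149–150.

[DM] K. Devriendt and R. Mulas, Uniform density in matroids, matrices and graphs, arXiv:2306.15267.

[E65] J. Edmonds, Minimum partition of a matroid into independent subsets, *J. Res. Nat. Bur. Standards* 69B (1965), 67–72.

[E70] J. Edmonds, Submodular functions, matroids, and certain polyhedra, in *Combinatorial Structures and their Applications*, Gordon and Breach, 1970, 69–87.

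[E71] J. Edmonds, Matroids and the greedy algorithm, *Math. Programming* 1 (1971), 127–136.

[Fo] J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, *J. Comput. System Sci.* 65 (2002), 612–625.

[Fu] S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, *Math. Oper. Res.* 5 (1980), 186–196.

[G] M. X. Goemans, *Matroid optimization*, lecture notes for MIT 18.433, 2015.

[GTH] W. K. Grassmann, M. I. Taksar and D. P. Heyman, Regenerative analysis and steady state distributions for Markov chains, *Oper. Res.* 33 (1985), 1107–1116.

[K] V. L. Klee, On certain intersection properties of convex sets, *Canad. J. Math.* 3 (1951), 272–275.

[O] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[S] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[TP] H. Truong and P. Poggi-Corradini, Modulus for bases of matroids, arXiv:2404.05650.

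[W] R. J. Weber, Probabilistic values for games, in *The Shapley Value* (A. E. Roth, ed.), Cambridge University Press, 1988, 101–119.
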